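\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{On the Sum-Capacity of Degraded Gaussian Multiaccess Relay Channels
with Arbitrary Powers: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Sankar, Mandayam, and Poor on
decode-and-forward (DF) for the $K$-user degraded Gaussian multiaccess relay
channel. The converse is obtained by combining two cut-set bounds so that the
source-relay correlation cancels. Achievability is obtained from a power
allocation under which the relay and the destination see the same Gaussian
multiaccess channel up to a scale factor. It follows that DF achieves the
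capacity region when the link to the relay is the bottleneck, and that it
always achieves the sum-capacity. The restriction to an \emph{active} class of
channels in the original theorem is thereby removed.
\end{abstract}

\section{Introduction}

In a multiaccess relay channel (MARC), $K$ independent sources share one relay
on their way to a common destination \cite{KvW}. For $K=1$, Cover and El Gamal
\cite[Th.~5]{CEG} found the capacity of the physically degraded Gaussian
channel and showed that it is achieved by \emph{decode-and-forward} (DF). DF
codes for several sources, based on the backward decoding of \cite{WvdM}, are
given in \cite{KGG,SKM}.

The degraded Gaussian MARC was studied by Sankar, Mandayam, and Poor
\cite{SMP}. Their main result \cite[Th.~12]{SMP} distinguishes two conditions.
If the link from the sources to the relay is the bottleneck, DF achieves the
capacity region. If not, the DF sum-rate has an explicit upper bound. This
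bound is attained, and is the sum-capacity, for an \emph{active} class of
channels that includes those with equal source powers. Whether every channel is
active is left open in \cite{SMP}, and the journal version \cite{SMPj}
conjectures that DF remains sum-rate optimal for unequal powers. The same
classification is applied to orthogonal fading MARCs in \cite{SLMP}. We know of
no other proof of the theorem, and of no earlier resolution of the conjecture.

The proof in \cite{SMP} evaluates all the cut-set bounds in terms of $K$
correlation coefficients. It then studies the concavity and submodularity of
the inner and outer bounds, applies the polymatroid intersection theorem to
each, and solves two max-min problems. We replace these steps by two
observations.

For the converse, let $X$ be the sum of the source signals and $X_r$ the relay
signal. The relay knows $X_r$, so its rate is limited by the power of $X-tX_r$
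for any $t$. The rate at the destination is limited by the power of $X+X_r$.
The identity
\begin{equation}
(X-tX_r)^2+t(X+X_r)^2=(1+t)(X^2+tX_r^2) \label{eq:id}
\end{equation}
has no cross term on its right side, and so the power constraints alone bound
the rate.

For achievability, let every source spend the same fraction of its power on
cooperation, and let the relay divide its power in proportion to the source
powers. The received powers of the users are then in the same ratios at both
receivers. The two multiaccess regions are therefore nested, and their
intersection needs no analysis.

These observations prove the theorem of \cite{SMP} and show in addition that
every channel is active. The proof uses only textbook inequalities of
information theory and probability, and assumes no coding theorem. The two cuts
and the block Markov structure are those of \cite{CEG}, the code is that of
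\cite{KGG,SMP}, and subtracting a linear estimate is the usual way to evaluate
the Gaussian cut-set bound \cite[Ch.~16]{EGK}. Our power allocation is one of
the max-min rules found in \cite{SMP}, where it is used for equal powers. What
we add is the use of (\ref{eq:id}) and the fact that this rule nests the two
regions for all powers.

Section~\ref{sec:model} fixes the model and notation. Section~\ref{sec:ob}
contains the converse, and Section~\ref{sec:df} the code and the main theorem.
Section~\ref{sec:end} concludes. Two routine random coding estimates are proved
in the appendices.

\section{Channel Model and Preliminaries}\label{sec:model}

Let $\cK=\{1,\ldots,K\}$. At time $i$ the relay and the destination observe
\begin{equation}
Y_{r,i}=\sum_{k\in\cK}X_{k,i}+Z_{r,i},\qquad
Y_{d,i}=Y_{r,i}+X_{r,i}+Z_{\Delta,i}. \label{eq:model}
\end{equation}
The noise variables are zero-mean Gaussian with variances $N_r>0$ and
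$N_\Delta\ge0$, independent of one another and of the messages. We put
$Z_{d,i}=Z_{r,i}+Z_{\Delta,i}$ and $N_d=N_r+N_\Delta$. The messages
$W_1,\ldots,W_K$ are independent and uniform, $X_{k,i}$ is a function of $W_k$,
and $X_{r,i}$ is a function of $Y_r^{i-1}=(Y_{r,1},\ldots,Y_{r,i-1})$. A rate
tuple is achievable if the destination can recover all messages with vanishing
average error probability. The closure of the set of such tuples is the
capacity region.

The powers $P_1,\ldots,P_K,P_r$ are positive. Our codes meet the per-symbol
constraints $E[X_{j,i}^2]\le P_j$, $j\in\cK\cup\{r\}$, imposed in \cite{SMP}.
Our converse needs only the average constraints
$\frac1n\sum_{i=1}^nE[X_{j,i}^2]\le P_j$. All results thus hold under either
convention.

Throughout, $\cS$ is a nonempty subset of $\cK$ with complement $\cS^c$. We
write $W_\cS=(W_k)_{k\in\cS}$, $R_\cS=\sum_{k\in\cS}R_k$,
$P_\cS=\sum_{k\in\cS}P_k$, $P=P_\cK$, and $C(x)=\frac12\log(1+x)$, with
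logarithms to base~2. For a total signal-to-noise ratio (SNR) $s>0$, define the
multiaccess region
\[
\cM(s)=\{(R_1,\ldots,R_K)\ge0:\ R_\cS\le C(sP_\cS/P)\text{ for all }\cS\}.
\]
Since $C$ is concave and $C(0)=0$, this region contains the tuple
$R_k=(P_k/P)C(s)$. Its largest sum-rate is therefore $C(s)$.

The total SNRs at the two receivers will be given by
\[
f(t)=\frac{P-t^2P_r}{N_r},\qquad g(t)=\frac{P+P_r+2tP_r}{N_d},\qquad t\ge0.
\]
Note that $f$ decreases and $g$ increases. As in \cite{SMP}, we distinguish
\[
\text{Condition 1: }\ \frac{P}{N_r}\le\frac{P+P_r}{N_d},\qquad\qquad
\text{Condition 2: }\ \frac{P}{N_r}>\frac{P+P_r}{N_d}.
\]
Under Condition~1 let $t^*=0$. Under Condition~2 let $t^*$ be the unique
positive root of $f(t)=g(t)$, namely
\[
t^*=\frac{\sqrt{N_\Delta(N_dP/P_r-N_r)}-N_r}{N_d}.
\]
Set $\sigma=f(t^*)$ and $\alpha=1-(t^*)^2P_r/P$. Under either condition,
\begin{equation}
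0<\sigma=\frac{\alpha P}{N_r}\le g(t^*),\qquad t^*\sigma=t^*g(t^*).
\label{eq:facts}
\end{equation}
In particular, $0<\alpha\le1$. We also have $\sqrt{(1-\alpha)PP_r}=t^*P_r$.

\section{Outer Bounds}\label{sec:ob}

\begin{theorem}\label{th:ob}
Every tuple in the capacity region satisfies, for all $\cS$ and all $t\ge0$,
\begin{equation}
R_\cS\le C\left(\frac{(1+t)(P_\cS+tP_r)}{N_r+tN_d}\right). \label{eq:ob}
\end{equation}
In particular, it lies in $\cM(P/N_r)$ and satisfies $R_\cK\le C(\sigma)$.
\end{theorem}

\begin{IEEEproof}
For a code of length $n$, define $s\ge0$ by
$nC(s)=I(W_\cS;Y_d^n|W_{\cS^c})$. By Fano's inequality, it is enough to bound
$s$ by the fraction in (\ref{eq:ob}). Let
$X_i=\sum_{k\in\cS}(X_{k,i}-E[X_{k,i}])$. The sources are independent, so
$\frac1n\sum_iE[X_i^2]\le P_\cS$. Put
\[
A_r=\frac1n\sum_{i=1}^nE[(X_i-tX_{r,i})^2],\qquad
A_d=\frac1n\sum_{i=1}^nE[(X_i+X_{r,i})^2].
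\]
The noise at time $i$ is independent of the messages and all earlier noise, and
hence of $(X_i,X_{r,i})$.

By (\ref{eq:model}), $Y_d^n$ is a function of $Y_r^n$ and $Z_\Delta^n$, and
$Z_\Delta^n$ is independent of $(W_\cK,Y_r^n)$. Data processing gives
\begin{align*}
nC(s)\le I(W_\cS;Y_r^n|W_{\cS^c})
&=\sum_i\big[h(Y_{r,i}|Y_r^{i-1},W_{\cS^c})-h(Z_{r,i})\big]\\
&\le\sum_i\big[h(X_i-tX_{r,i}+Z_{r,i})-h(Z_{r,i})\big]\le nC(A_r/N_r).
\end{align*}
In the second line we first subtracted a function of $(Y_r^{i-1},W_{\cS^c})$
from $Y_{r,i}$ and dropped the conditioning. We then used the Gaussian maximum
entropy bound and the concavity of $C$.

At the destination,
$h(Y_{d,i}|Y_d^{i-1},W_\cK)\ge h(Y_{d,i}|Y_d^{i-1},W_\cK,X_{r,i})=h(Z_{d,i})$.
The same steps therefore give
\begin{align*}
nC(s)&\le\sum_i\big[h(Y_{d,i}|W_{\cS^c})-h(Z_{d,i})\big]\\
&\le\sum_i\big[h(X_i+X_{r,i}+Z_{d,i})-h(Z_{d,i})\big]\le nC(A_d/N_d).
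\end{align*}
Thus $sN_r\le A_r$ and $sN_d\le A_d$. By (\ref{eq:id}) and the power
constraints,
\[
s(N_r+tN_d)\le A_r+tA_d\le(1+t)(P_\cS+tP_r),
\]
which proves (\ref{eq:ob}).

For $t=0$, the bounds (\ref{eq:ob}) define $\cM(P/N_r)$. For $\cS=\cK$ and
$t=t^*$, the bound is $C(\sigma)$, because (\ref{eq:facts}) gives
\[
\sigma(N_r+t^*N_d)=N_rf(t^*)+t^*N_d\,g(t^*)=(1+t^*)(P+t^*P_r).
\]
\end{IEEEproof}

\section{Decode-and-Forward}\label{sec:df}

Both receivers use the following standard fact about Gaussian codebooks (cf.\
\cite{Gal}). Appendix~\ref{app:mac} gives its proof.

\begin{lemma}\label{lem:mac}
Let $R_k,Q_k,N>0$ satisfy $R_\cS<C(Q_\cS/N)$ for all $\cS$, where
$Q_\cS=\sum_{k\in\cS}Q_k$. Let $Z$ and $c_k(m)$, for $k\in\cK$ and
$1\le m\le M_k=\lceil2^{nR_k}\rceil$, be independent vectors in $\mathbb{R}^n$
with i.i.d.\ $\mathcal{N}(0,N)$ and $\mathcal{N}(0,Q_k)$ entries, respectively.
There is a decoder that, given the codebook and $Y=\sum_kc_k(w_k)+Z$, recovers
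$(w_1,\ldots,w_K)$ with an error probability, averaged over codebooks, that is
exponentially small in $n$, uniformly in the messages.
\end{lemma}

\begin{theorem}\label{th:df}
DF achieves the region $\cM(\sigma)$.
\end{theorem}

\begin{IEEEproof}
It suffices to consider an interior point of $\cM(\sigma)$. Then all $R_k>0$,
and there is a $\theta\in(0,1)$ such that
\begin{equation}
R_\cS<C(\theta\sigma P_\cS/P)\quad\text{for all }\cS. \label{eq:rates}
\end{equation}

\emph{Encoding}: Source $k$ sends $B$ messages
$W_{k,1},\ldots,W_{k,B}\in\{1,\ldots,M_k\}$ in $B+1$ blocks of length $n$. Put
$W_{k,0}=W_{k,B+1}=0$. For every block $b$ and all $m,m'\in\{0,\ldots,M_k\}$,
draw independent vectors $u_{k,b}(m,m')$ and $v_{k,b}(m)$ with i.i.d.\
$\mathcal{N}(0,\theta P_k)$ entries, except that $v_{k,b}(0)=0$. In block $b$,
source $k$ and the relay send, respectively,
\[
\sqrt\alpha\,u_{k,b}(W_{k,b-1},W_{k,b})+\sqrt{1-\alpha}\,v_{k,b}(W_{k,b-1})
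\qquad\text{and}\qquad
\sqrt{P_r/P}\,\sum_{k\in\cK}v_{k,b}(\hat W_{k,b-1}).
\]
Here $\hat W_{k,b-1}$ is the relay's estimate of $W_{k,b-1}$, and
$\hat W_{k,0}=0$.

\emph{Decoding at the relay}: The relay proceeds in the order $b=1,\ldots,B$.
Given the messages $W_{k,b-1}$, it subtracts the $v$ terms from block $b$. What
remains is the channel of Lemma~\ref{lem:mac} for the messages $W_{k,b}$, with
\[
c_k(m)=\sqrt\alpha\,u_{k,b}(W_{k,b-1},m),\qquad
\frac{Q_k}{N}=\frac{\theta\alpha P_k}{N_r}=\theta\sigma\frac{P_k}{P}.
\]

\emph{Decoding at the destination}: The destination proceeds in the order
$b=B+1,\ldots,2$. Suppose that it knows the messages $W_{k,b}$ and that the
relay's estimates are correct. Then block $b$ is the channel of
Lemma~\ref{lem:mac} for the messages $W_{k,b-1}$, with
\begin{gather*}
c_k(m)=\sqrt\alpha\,u_{k,b}(m,W_{k,b})
+\big(\sqrt{1-\alpha}+\sqrt{P_r/P}\big)v_{k,b}(m),\\
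\frac{Q_k}{N}=\theta\,\frac{P+P_r+2\sqrt{(1-\alpha)PP_r}}{N_d}\,\frac{P_k}{P}
=\theta g(t^*)\frac{P_k}{P}\ge\theta\sigma\frac{P_k}{P}.
\end{gather*}

\emph{Error probability}: In the actual code each receiver uses its own
estimates in place of the given messages. List the $2B$ decoding steps in the
order above, those of the relay first. At the first step that fails, all
earlier estimates are correct. The probability of any failure is thus at most
the sum of the error probabilities of the $2B$ channels just described. By
(\ref{eq:rates}) and Lemma~\ref{lem:mac}, for fixed $B$ this sum is at most
some $\epsilon_n>0$ that is exponentially small in $n$.

Averaged over codebooks, each symbol of transmitter $j$ has power at most
$\theta P_j$. Chebyshev's inequality then yields, for large $n$, a fixed
codebook that meets every per-symbol constraint and has error probability at
most $2\epsilon_n$; see Appendix~\ref{app:power}. Its rates are at least
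$BR_k/(B+1)$, and $B$ is arbitrary.
\end{IEEEproof}

Theorems~\ref{th:ob} and \ref{th:df} already determine the sum-capacity. To
state the result in the terms of \cite{SMP}, we recall the definitions used
there. For power fractions $\alpha_k,\beta_k\in[0,1]$ with
$\sum_k\beta_k\le1$, let
\begin{align*}
I_{r,\cS}&=C\Big(\frac1{N_r}\sum_{k\in\cS}\alpha_kP_k\Big),\\
I_{d,\cS}&=C\Big(\frac1{N_d}\Big[P_\cS+\Big(1-\sum_{k\in\cS^c}\beta_k\Big)P_r
+2\sum_{k\in\cS}\sqrt{(1-\alpha_k)\beta_kP_kP_r}\,\Big]\Big).
\end{align*}
Each choice of fractions defines a polytope of nonnegative rates by
$R_\cS\le\min(I_{r,\cS},I_{d,\cS})$ for all $\cS$, and $\mathcal{R}_{DF}$ is
the union of these polytopes. A \emph{max-min rule} is a choice that maximizes
$\min(I_{r,\cK},I_{d,\cK})$. The channel is \emph{active} if the polytope of
some max-min rule contains a tuple whose sum-rate equals this maximum.

\begin{theorem}\label{th:main}
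For every $K$-user degraded Gaussian MARC the following hold.
\begin{enumerate}
\item The sum-capacity is
\begin{equation}
C(\sigma)=C\left(\frac{P-(t^*)^2P_r}{N_r}\right). \label{eq:main}
\end{equation}
It is achieved by DF and is the largest sum-rate in $\mathcal{R}_{DF}$.
\item Under Condition~1, the capacity region is
$\cM(P/N_r)=\mathcal{R}_{DF}$, and it is achieved by DF.
\item The channel is active, with the max-min rule $\alpha_k=\alpha$,
$\beta_k=P_k/P$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
The largest sum-rate in $\cM(\sigma)$ is $C(\sigma)$, and $\sigma=P/N_r$ under
Condition~1. Theorems~\ref{th:ob} and \ref{th:df} therefore give the
sum-capacity, the capacity region under Condition~1, and their achievability by
DF.

It remains to check the claims about $\mathcal{R}_{DF}$. For $\alpha_k=\alpha$
and $\beta_k=P_k/P$, substitution gives
\[
I_{r,\cS}=C(\sigma P_\cS/P)\le C\big(g(t^*)P_\cS/P\big)=I_{d,\cS}
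\quad\text{for all }\cS,
\]
so the polytope of this choice is $\cM(\sigma)$. For an arbitrary choice,
define $t\ge0$ by $t^2P_r=\sum_k(1-\alpha_k)P_k$. Then $I_{r,\cK}=C(f(t))$, and
$I_{d,\cK}\le C(g(t))$ by the Cauchy--Schwarz inequality. If $t\ge t^*$, then
$f(t)\le\sigma$. If $t<t^*$, then $t^*>0$ and $g(t)<g(t^*)=\sigma$. Hence
$\min(I_{r,\cK},I_{d,\cK})\le C(\sigma)$ for every choice, which completes
parts 1 and~3. Finally, $I_{r,\cS}\le C(P_\cS/N_r)$ for every choice, so
$\cM(\sigma)\subseteq\mathcal{R}_{DF}\subseteq\cM(P/N_r)$. This completes
part~2.
\end{IEEEproof}

\begin{remark}
Under Condition~2, the bound in \cite[Th.~12]{SMP} is written as
$C((P-(q^*)^2P_{\max})/N_r)$, where $P_{\max}=\max_{k\in\cK}P_k$ and $q^*$ is
the positive root of
\[
\frac{P-q^2P_{\max}}{N_r}=\frac{P+P_r+2q\sqrt{P_{\max}P_r}}{N_d}.
\]
The substitution $q=t\sqrt{P_r/P_{\max}}$ turns this equation into
$f(t)=g(t)$, so that bound equals (\ref{eq:main}). Theorem~\ref{th:main} thus
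contains all of \cite[Th.~12]{SMP}, including the case of equal powers.
\end{remark}

\begin{example}
The channel of \cite[Example~1]{SMP} has $P_1=6$, $P_2=4$, $P_r=4$, $N_r=1$,
and $N_d=2$. Here $t^*=1/2$, $\alpha=0.9$, and $\sigma=9$. With
$(\beta_1,\beta_2)=(0.6,0.4)$, both receivers impose the same bounds
$R_1\le C(5.4)$, $R_2\le C(3.6)$, and $R_1+R_2\le C(9)$. Setting $t=1/2$ in
(\ref{eq:ob}) gives the matching converse $R_1+R_2\le C(1.5\cdot12/2)=C(9)$.
\end{example}

\begin{remark}
Under average power constraints, the sum-capacity can also be reached by the
time-division argument familiar from the Gaussian multiaccess channel
\cite[Ch.~4]{EGK}. Source $k$ transmits alone, at power $P$, for a fraction
$P_k/P$ of the time, using the single-source code of \cite{CEG}. For $K\ge2$
this scheme violates the per-symbol constraints, and it does not give part~2 of
Theorem~\ref{th:main}.
\end{remark}

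\section{Concluding Remarks}\label{sec:end}

We have shown that DF achieves the sum-capacity of every degraded Gaussian
MARC. The value (\ref{eq:main}) depends on the source powers only through their
sum, and so it equals the Cover--El Gamal capacity for a single source of power
$P$. The converse reflects this, since it involves the sources only through the
sum of their signals. Under Condition~2, the whole sum-rate face of
$\cM(\sigma)$ lies on the boundary of the capacity region. The rest of that
boundary is determined neither here nor in \cite{SMP}.

\appendices

\section{Proof of Lemma~\ref{lem:mac}}\label{app:mac}

We use the usual threshold decoder (cf.\ \cite{Han}). Choose $\eta>0$ with
$R_\cS+\eta<C(Q_\cS/N)$ for all $\cS$. Let $\phi_a$ be the density of $n$
i.i.d.\ $\mathcal{N}(0,a)$ variables. For a tuple $m=(m_1,\ldots,m_K)$, put
\[
L_\cS(m)=\frac{\phi_N\big(Y-\sum_{k\in\cK}c_k(m_k)\big)}
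{\phi_{N+Q_\cS}\big(Y-\sum_{k\in\cS^c}c_k(m_k)\big)}.
\]
Say that $m$ \emph{passes} if $L_\cS(m)>2^{n(R_\cS+\eta)}$ for all $\cS$. The
decoder outputs the first tuple that passes, or $(1,\ldots,1)$ if none does.

For the transmitted tuple $w$, $\log L_\cS(w)$ is a sum of $n$ i.i.d.\ terms of
mean $C(Q_\cS/N)$. Each term is a quadratic polynomial in Gaussian variables,
so its moment generating function is finite near zero. By the Chernoff bound,
$w$ fails to pass with exponentially small probability.

Suppose that $m$ differs from $w$ exactly on $\cS$. The vectors $c_k(m_k)$,
$k\in\cS$, are independent of everything else in $L_\cS(m)$, and averaging the
numerator over them gives the denominator. Thus $E[L_\cS(m)]=1$, and by
Markov's inequality $m$ passes with probability at most $2^{-n(R_\cS+\eta)}$.
There are $\prod_{k\in\cS}(M_k-1)\le2^{nR_\cS}$ such tuples. Summing over
$\cS$, the probability that some wrong tuple passes is at most $2^{K-n\eta}$.

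\section{Per-Symbol Power Constraints}\label{app:power}

Let $\mathcal{C}$ be the collection of all codewords in the proof of
Theorem~\ref{th:df}. Let $X$ be the symbol sent by transmitter $j$ at a fixed
time in block $b$, and let $p=E[X^2|\mathcal{C}]$ be its power. Run the code a
second time with the same $\mathcal{C}$ but independent messages and noise, and
mark the second run by primes. Then $E[p^2]=E[X^2(X')^2]$.

The indices that select the codewords of block $b$, including the relay's
estimates, are independent of the codewords of that block. Given these indices
in both runs, $X$ and $X'$ are therefore zero-mean and jointly Gaussian. Their
common variance $\tau\le\theta P_j$ does not depend on the indices. The
conditional mean of $X^2(X')^2$ is at most $3\tau^2$, and it equals $\tau^2$
unless transmitter $j$ uses a common nonzero codeword in the two runs.

For $b=1$, a common codeword requires $W_{k,1}=W'_{k,1}$ for some $k$. For
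$b\ge2$, it requires $W_{k,b-1}=W'_{k,b-1}$ for some $k$, or a relay error in
one of the runs. Its probability is thus at most
$\delta_n=\sum_k1/M_k+2\epsilon_n$, which is exponentially small. Hence
$E[p]=\tau$ and $\mathrm{var}(p)\le2\tau^2\delta_n$, and Chebyshev's inequality
gives
\[
\Pr(p>P_j)\le\frac{2\delta_n}{(1-\theta)^2}.
\]
There are only $(K+1)(B+1)n$ per-symbol constraints, so $\mathcal{C}$ meets all
of them with probability tending to one. By Markov's inequality, the error
probability of $\mathcal{C}$ is at most $2\epsilon_n$ with probability at least
$1/2$. For large $n$, some $\mathcal{C}$ has both properties.

\end{document}
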